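\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Red}{\textnormal{\textsc{Reduction?}}}
\newcommand{\Col}{\textnormal{\textsc{3-Colorability}}}
\newcommand{\FO}{\textnormal{\textsf{FO}}}
\newcommand{\MSO}{\textnormal{\textsf{MSO}}}
\newcommand{\CMSO}{\textnormal{\textsf{CMSO}}}
\newcommand{\Halt}{\mathrm{Halt}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ty}{\mathfrak{t}}
\newcommand{\ins}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\St}{\mathcal{S}}

\title{Interface Rank and the Limits of\\ Verifying Computational Reductions}
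\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grange, Vehlken, Vortmeier and Zeume showed that one can decide whether an edge gadget is a correct reduction from a fixed problem to a fixed problem definable in monadic second-order logic (\MSO). How far does this theorem extend within their language of cookbook reductions? We prove it for all cookbook reductions of bounded arity whose gadgets are joined by interfaces of bounded rank, and for \MSO{} with modular counting. We then show that rank is the exact dividing line, both for reductions whose outputs record their origin and for hereditary classes of node gadgets. In particular, the theorem fails for node gadgets in general. Undecidability also occurs for natural problems: correctness of reductions from 3-colorability to itself is decidable at arity two and undecidable at arity three.
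\end{abstract}

\section{Introduction}

A reduction between two algorithmic problems is often a small finite object: a gadget, and a rule that says where to insert it. Its correctness is a statement about infinitely many instances. Whether a program can check this statement matters for systems that give feedback to students, and for systems that search for reductions~\cite{CIM}.

Grange, Vehlken, Vortmeier and Zeume~\cite{GVVZ} introduced \emph{cookbook reductions} as a language for gadget constructions. For fixed problems $P,P^\star$ and a class $\R$ of candidates, they studied the following problem.

\medskip
\begin{tabular}{rl}
\textit{Problem:} & $\Red(P,P^\star,\R)$\\
\textit{Input:} & A candidate $\rho\in\R$.\\
\textit{Question:} & Does $\St\in P\Leftrightarrow\rho(\St)\in P^\star$ hold for all source instances $\St$?
\end{tabular}
\medskip

They proved decidability for arbitrary $P$ in two situations: when $P^\star$ is definable in first-order logic (\FO) and $\R$ has bounded arity, and when $P^\star$ is definable in \MSO{} and $\R$ consists of edge gadgets. The second theorem reaches NP-complete targets. An appendix of~\cite{GVVZ} extends it to gadgets that share only single source elements. This still excludes node gadgets, as used in the textbook reduction from directed to undirected Hamiltonian cycle.

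One would like to have both at once: \MSO{} targets and all cookbook reductions of bounded arity. We show that this is impossible, and we identify the parameter that is responsible. It is the rank of the \emph{interfaces}, the adjacency matrices between different gadgets. Our contributions are the following.

\begin{itemize}
\item We extend the \MSO{} theorem to all cookbook reductions of bounded arity and bounded rank, and to disjoint sums of these (Theorem~\ref{thm:positive}). Global, node, edge and higher gadgets may be combined, each may be arbitrarily large, and the target may use modular counting. Edge gadgets have rank at most one.
\item We prove two matching converses. For reductions whose outputs record their origin, a decidable class of bounded arity can be verified for all \MSO{} targets if and only if its rank is bounded (Theorem~\ref{thm:transparent}). For plain node gadgets, a decidable hereditary class can be verified for all \MSO{} targets if and only if its connected members have bounded rank (Theorem~\ref{thm:node}).
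\item We determine what a bound on the arity achieves by itself (Theorem~\ref{thm:arity}). The largest arity for which verification is always decidable is one for \MSO{} targets, and two for the target \Col. The arity bound in the \FO{} theorem of~\cite{GVVZ} cannot be dropped.
\end{itemize}

\paragraph{Related work}
Our decidability proof follows the plan of~\cite{GVVZ}: the composition method of Feferman, Vaught and Shelah~\cite{FV,Shelah} divides the candidates into finitely many classes. The undecidability results for fixed problems in~\cite{GVVZ} concern interpretations, or targets that use built-in arithmetic. They do not cover cookbook reductions with \MSO{} targets.

Measuring a cut by its rank is familiar from rank-width~\cite{OS}, and deriving undecidability from grids is familiar from Seese's work~\cite{Seese}. W\"ohrle and Thomas~\cite{WT} study related limits of composition for products of transition systems. Origin information was introduced for transducers by Boja\'nczyk~\cite{Boj}. Our extraction of gadgets in Appendix~\ref{app:node} resembles Ramsey-type results on connecting many vertices, as in~\cite{AACHS}. For \Col, the decidable case adapts the recoloring method of Feder and Vardi~\cite{FeV} to matrix partitions~\cite{FHKM}. The undecidable case is related to the undecidability of containment for the logic SNP (see~\cite{BPR}); in our setting one side of the containment is fixed.

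\paragraph{Outline}
Section~\ref{sec:prelim} recalls cookbook reductions, and Section~\ref{sec:interfaces} defines their rank and width. Section~\ref{sec:results} contains the results, and Section~\ref{sec:summary} lists what remains open. Where the main text gives only a proof idea, the full proof is in the appendix.

\section{Preliminaries}\label{sec:prelim}

Structures are finite and relational. Graphs are undirected and loopless unless stated otherwise. A \emph{problem} is an isomorphism-closed class of structures, or of graphs. We write $[k]=\{1,\dots,k\}$, and $\Halt$ denotes the halting set. Ranks are taken over the two-element field.

The logic \CMSO{} extends \MSO{} by atoms $|X|\equiv a \pmod p$. We write $\St\equiv_q\St'$ if two structures agree on all \CMSO{} sentences whose quantifier depth and moduli are at most $q$. This relation has finitely many classes, and a bound on their number is computable from $q$ and the schema. It is characterized by the $q$-round \MSO{} game~\cite{Libkin}, with the extra winning condition that corresponding sets have congruent sizes modulo every $p\le q$.

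\paragraph{Cookbook reductions}
We recall the definition from~\cite{GVVZ}. Fix a source schema $\sigma$ and a target schema $\sigma^\star$. Each isomorphism type of $\sigma$-structures is represented by one structure $\ty$ with universe $[k]$. For a set $A$ of elements, $\tp(A)$ is the type of the substructure induced by $A$.

A cookbook reduction $\rho$ is a finite set of \emph{instructions} $(\ty,\ins(\ty))$ for distinct types, which form its \emph{support}. Its \emph{arity} is the largest size of a type in the support. Each type has a number $m(\ty)$ of fresh elements, with $m(\ty)=0$ outside the support. For a $\sigma$-structure $\St$ let
\[U(\St)=\{(A,j)\mid A\subseteq\dom(\St),\ j\in[m(\tp(A))]\}.\]
We call $A$ the \emph{origin} of $(A,j)$. The elements with origin $A$ form the \emph{block} of $A$. Each $\ins(\ty)$ is a $\sigma^\star$-structure with universe $U(\ty)$. An \emph{output} on $\St$ is a $\sigma^\star$-structure with universe $U(\St)$ such that:
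\begin{enumerate}[label=(O\arabic*)]
\item for each tuple in a relation, the union of the origins of its entries has its type in the support;
\item if $\ty=\tp(A)$ is in the support, there is an isomorphism $\pi_A\colon\ty\to\St[A]$ such that $(B,j)\mapsto(\pi_A(B),j)$ embeds $\ins(\ty)$ into the output as an induced substructure.
\end{enumerate}
It is required that every $\St$ has an output and that all outputs on $\St$ are isomorphic. We write $\rho(\St)$ for any of them. The syntactic conditions in~\cite{GVVZ} follow from the existence of an output on each $\ty$.

Let $\rho$ have arity at most $r$. A \emph{frame} on $\St$ is a family of isomorphisms $\pi_A\colon\tp(A)\to\St[A]$, one for each set $A$ of size at most $r$. A frame $\pi$ determines a structure $\rho(\St,\pi)$ on $U(\St)$ as follows. If the origins of a tuple have union $A$, its membership in a relation is read off from $\ins(\tp(A))$ through $\pi_A$; the tuple is in no relation if $\tp(A)$ is outside the support. The frame is \emph{admissible} if it witnesses (O2) for this structure. The outputs are exactly the structures $\rho(\St,\pi)$ with $\pi$ admissible. A frame is admissible if and only if its restrictions to all substructures of size at most $r$ are.

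\section{Interfaces: A measure for cookbook reductions}\label{sec:interfaces}

We first consider \emph{binary} target schemas, in which all symbols have arity at most two.

\begin{definition}
Let $(\ty,\ins)$ be an instruction of $\rho$, let $A\ne B$ be subsets of $\dom(\ty)$, and let $R$ be a binary symbol. The corresponding \emph{interface} is the $0/1$-matrix whose entry $(j,j')$ says whether $((A,j),(B,j'))\in R^{\ins}$. The \emph{rank} of $\rho$ is the largest rank of an interface.
\end{definition}

The edges inside a block do not affect the rank. Edge gadget reductions and global gadget reductions have rank at most one, because in each interface one of the two blocks has at most one element.

For arbitrary target schemas we count interchangeable tuples instead. Let $\ty$ be in the support, and let $s$ be at most the largest arity in $\sigma^\star$. Two tuples $\bar\jmath,\bar\jmath'\in[m(\ty)]^s$ are \emph{twins} if the following holds in every instruction, for every set $A$ of type $\ty$ and every relation $R$. If the entries of a tuple that lie in the block of $A$ have the indices $\bar\jmath$, from left to right, then replacing these indices by $\bar\jmath'$ does not change whether the tuple is in $R$. This is an equivalence relation. The \emph{width} of $\rho$ is the largest number of twin classes for one pair $(\ty,s)$.

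For a fixed arity and binary target schema, bounded rank and bounded width are the same condition. Indeed, twins have equal rows in every interface, so the rank is at most the width. Conversely, a matrix of rank $k$ has at most $2^k$ distinct rows and at most $2^k$ distinct columns. There are boundedly many interfaces, and facts inside a single block distinguish boundedly many classes.

Finally, $\rho$ is a \emph{sum} of $\rho_1,\dots,\rho_n$ if, for all $\St$, the structure $\rho(\St)$ is isomorphic to the disjoint union of the $\rho_i(\St)$.

\section{The boundary of automated correctness tests}\label{sec:results}

A \emph{test set} for $(P,P^\star,\R)$ is a set of source instances such that every $\rho\in\R$ that is correct on these instances is a reduction from $P$ to $P^\star$. We call $\R$ \emph{testable} if there is a finite test set for every problem $P$ and every \CMSO-definable $P^\star$.

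If $\R$ is testable, then $\Red(P,P^\star,\R)$ is decidable for all such $P,P^\star$. The algorithm stores the test instances and their membership in $P$. It computes their images under $\rho$, in polynomial time since each has a constant number of frames, and evaluates $P^\star$ on them. A failed test is a counterexample.

\subsection{Decidable cases: Reductions of bounded width}

\begin{theorem}\label{thm:positive}
Fix $\sigma,\sigma^\star$ and $r,w\in\mathbb N$. The class $\R$ of cookbook reductions that are sums of cookbook reductions of arity at most $r$ and width at most $w$ is testable. In particular, $\Red(P,P^\star,\R)$ is decidable for arbitrary $P$ and every $P^\star$ definable in \CMSO.
\end{theorem}

\begin{proof}
Choose $q\ge1$ such that $P^\star$ is a union of $\equiv_q$-classes. Let $f_\rho$ map each $\St$ to the $\equiv_q$-class of $\rho(\St)$. It suffices to show that only finitely many functions $f_\rho$ occur in $\R$. Each of them that belongs to an incorrect candidate then contributes one counterexample to the test set.

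First let $\rho$ have arity at most $r$ and width at most $w$. Number the twin classes for each $(\ty,s)$ by elements of $[w]$. Let $\mathcal D_\ty$ be the structure on $[m(\ty)]$ whose relations are these classes. The \emph{signature} of $\rho$ consists of:
\begin{enumerate}[label=(\roman*)]
\item its support;
\item the admissible frames on the types of size at most $r$;
\item the $\equiv_q$-class of each $\mathcal D_\ty$;
\item a table with one entry for each $\ty$ in the support, each $R\in\sigma^\star$, each sequence of origins in $\ty$ of the length of $R$, and each assignment of class numbers to the distinct origins in the sequence. The entry says whether $R^{\ins(\ty)}$ contains a tuple with these origins whose subtuples in the individual blocks lie in these classes.
\end{enumerate}
There are finitely many signatures. If a table entry is positive, then all tuples that it describes are in $R^{\ins(\ty)}$, since we can exchange twins one block at a time.

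Suppose that $\rho$ and $\rho'$ have the same signature, and let $\St$ be given. By (ii), some frame $\pi$ on $\St$ is admissible for both. We describe a strategy for Duplicator on $\rho(\St,\pi)$ and $\rho'(\St,\pi)$. For each $A$ whose type is in the support, she maintains a separate game on the two blocks of $A$, viewed as $\mathcal D_{\tp(A)}$ and $\mathcal D'_{\tp(A)}$. She wins these games by (iii). She answers an element in the game of its block. She answers a set by the union of her answers to its intersections with the blocks.

After $q$ rounds, corresponding elements have the same origins, equalities and set memberships. Corresponding tuples inside a block have the same class numbers. By (i) and (iv), and since the frame is shared, corresponding tuples satisfy the same relations. Corresponding sets have congruent sizes, because this holds in each block. Hence $f_\rho=f_{\rho'}$.

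Let $f_1,\dots,f_N$ be the functions obtained so far. By the same game argument, the $\equiv_q$-classes form a finite commutative monoid under disjoint union. There are $a,b\ge1$ such that $x^{a+b}=x^a$ for all its elements $x$. The function of a sum is a pointwise product $f_1^{e_1}\cdots f_N^{e_N}$, and we may take all $e_i<a+b$. So sums also give only finitely many functions.
\end{proof}

\begin{example}
Consider node gadgets for directed source graphs, of any size, in which at most $p$ nodes of the gadget have edges to other copies. Replace each edge of the output by a marked node attached to its two ends. This gives a cookbook reduction of arity two and rank at most $p$, and Hamiltonicity is \MSO-definable on such incidence graphs. So, for each $p$, it is decidable whether such a gadget reduces directed to undirected Hamiltonian cycle. In~\cite{GVVZ}, this question is answered for node graphs with at most three nodes.
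\end{example}

\subsection{Reductions that record their origin: A dichotomy}

The first converse needs no closure property of the class. It concerns reductions that let the target problem see where each element comes from.

Let the source instances be graphs and let $\sigma^\star$ be binary. We call $\rho$ \emph{transparent} if three designated symbols of $\sigma^\star$ have the following meaning in every output. The first marks the elements $(\{v\},1)$ for all source nodes $v$; we identify $(\{v\},1)$ with $v$. The second is the edge relation of the source. The third links each element $(A,j)$ to the nodes in $A$. These three relations contribute only interfaces of rank at most one.

\begin{theorem}\label{thm:transparent}
Let $\R$ be a decidable class of transparent reductions of bounded arity.
\begin{enumerate}
\item If $\R$ has bounded rank, then $\R$ is testable.
\item Otherwise, $\Red(\emptyset,P^\star,\R)$ is undecidable for some $P^\star$ definable in \MSO.
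\end{enumerate}
\end{theorem}

\begin{proof}[Proof idea]
Part (1) is Theorem~\ref{thm:positive}. For part (2), a suitable source graph repeats one interface many times around a common block. An \MSO{} sentence can then transfer the number of distinct columns of this interface to a grid in the source. There it tests whether the number belongs to a recursively enumerable set. See Appendix~\ref{app:transparent}.
\end{proof}

\subsection{Node gadgets: A dichotomy without origin information}

We now turn to plain reductions from graphs to graphs. A \emph{node gadget} is a triple $\g=(I,F,C)$. Here $I$ is a nonempty finite set of \emph{indices}, $F$ is a symmetric irreflexive relation on $I$, and $C$ is a symmetric relation on $I$. For $G=(V,E)$, the graph $\rho_\g(G)$ has node set $V\times I$, and
\[(u,i)\text{ is adjacent to }(v,j)\iff (u=v\text{ and }(i,j)\in F)\ \text{ or }\ (uv\in E\text{ and }(i,j)\in C).\]
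This is a cookbook reduction of arity two, and its rank is the rank of the matrix $C$.

The \emph{underlying graph} of $\g$ joins distinct indices that are related by $F$ or $C$. Connectivity, distances and degrees in a gadget refer to this graph. A class of gadgets is \emph{hereditary} if it is closed under isomorphism and under passing to induced subgadgets.

\begin{theorem}\label{thm:node}
Let $\R$ be a decidable hereditary class of node gadgets.
\begin{enumerate}
\item If the connected members of $\R$ have bounded rank, then $\R$ is testable.
\item Otherwise, $\Red(\emptyset,P^\star,\R)$ is undecidable for some graph problem $P^\star$ definable in \MSO.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof idea]
Part (1) follows from Theorem~\ref{thm:positive}, since a gadget is the sum of its components. The difficulty in part (2) is that an output does not reveal which gadget produced it. We use divisibility instead. We select gadgets $\g_k\in\R$, primes $p_k$, and an \MSO-definable count that is a multiple of $p_k$ in \emph{every} output of $\g_k$. The target problem accepts only after it has verified that no $p_k$ with $k\notin\Halt$ divides this count. For $k\in\Halt$, a well-chosen source graph makes this verification possible. See Appendix~\ref{app:node}.
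\end{proof}

\begin{corollary}\label{cor:node}
There is a graph problem $P^\star$ definable in \MSO{} such that $\Red(\emptyset,P^\star,\R)$ is undecidable for the class $\R$ of all node gadgets.
\end{corollary}

Neither connectivity nor heredity can be dropped from Theorem~\ref{thm:node}. The gadget that produces $n$ disjoint copies of the source has rank $n$, yet these gadgets form a testable class. For heredity, let $\rho_n(G)$ be the Cartesian product of $G$ with the $n$-dimensional hypercube. These gadgets are connected and have rank $2^n$. The sets $P_n=\rho_n^{-1}(P^\star)$ satisfy $P_{n+1}=\rho_1^{-1}(P_n)$. Hence $\{n\mid P_n=P\}$ is ultimately periodic, and therefore decidable, for \emph{all} $P$ and $P^\star$.

\subsection{Bounding only the arity}

Let $\R_r$ be the class of all cookbook reductions of arity at most $r$ between the schemas at hand.

\begin{theorem}\label{thm:arity}
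\begin{enumerate}
\item $\Red(P,P^\star,\R_1)$ is decidable for every $P$ and every $P^\star$ definable in \CMSO.
\item $\Red(P,\Col,\R_2)$ is decidable for every graph problem $P$.
\item $\Red(\Col,\Col,\R_3)$ is undecidable.
\item There are schemas and an \FO-definable $P^\star$ such that $\Red(\emptyset,P^\star,\R)$ is undecidable for the class $\R$ of cookbook reductions of width one and unbounded arity.
\end{enumerate}
\end{theorem}

Part (1) is optimal by Corollary~\ref{cor:node}. Part (4) shows that the arity bound is needed both in Theorem~\ref{thm:positive} and in the \FO{} theorem of~\cite{GVVZ}.

\begin{proof}[Proof idea]
In (1) and (2), two candidates that disagree on some instance already disagree on an instance of computably bounded size. In (3), we build a candidate that is correct except on non-3-colorable graphs that carry a tiled rectangle. In (4), the arity itself encodes an input to the halting problem. See Appendix~\ref{app:arity}.
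\end{proof}

\section{Summary and discussion}\label{sec:summary}

Edge gadgets can be verified against \MSO{} targets because their interfaces have small rank. Bounded rank suffices at every fixed arity, and it is necessary in the two settings of Theorems~\ref{thm:transparent} and~\ref{thm:node}. An exercise may therefore allow gadgets of any size and still have a finite, complete set of tests, provided it limits how the gadgets are connected.

Two limitations remain. As in~\cite{GVVZ}, the algorithms exist for each fixed pair $P,P^\star$, but we do not compute them from descriptions of the problems. Also, we have not classified all hereditary classes of non-transparent cookbook reductions. By Theorem~\ref{thm:arity}(1), such a classification has to include decidable cases of unbounded rank.

\appendix

\section{Appendix for Section~\ref{sec:results}: The boundary of automated correctness tests}

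\subsection{Arithmetic in boxes}

By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, every recursively enumerable (r.e.) set $K\subseteq\mathbb N$ is defined in $(\mathbb N,0,1,+,\times)$ by an existential formula $\theta_K$. We read $+$ and $\times$ as ternary relations. If $\theta_K(m)$ holds in an initial segment $\{0,\dots,t-1\}$, then $m\in K$. If $m\in K$, then $\theta_K(m)$ holds in all sufficiently long initial segments.

A \emph{box} is a nonempty set $X$ with three equivalence relations such that any three classes, one of each relation, have exactly one common element. The three sets of classes are its \emph{axes}, and their sizes are its \emph{dimensions}. So $|X|$ is the product of the dimensions.

\begin{lemma}\label{lem:box}
For every r.e.\ set $K\subseteq\{2,3,\dots\}$ there is an \MSO{} sentence $\beta_K$ with the following properties.
\begin{enumerate}[label=(\alph*)]
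\item If a box $X$ with third dimension $m$ satisfies $\beta_K$, then $m\in K$ and every prime divisor of $|X|$ divides $m$.
\item If $m\in K$, then the box with dimensions $(m^e,m^e,m)$ satisfies $\beta_K$ for all large $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subsets of $X$ encode arbitrary relations between two different axes. The sentence guesses a bijection between the first two axes, of size $t$ say. It can then quantify over binary relations on the first axis. It guesses a linear order, which identifies this axis with $\{0,\dots,t-1\}$. Addition and multiplication are definable by quantifying over functions that satisfy the usual recursion equations.

The sentence next guesses an element $m$ and a bijection between the third axis and $\{0,\dots,m-1\}$. It checks that $m\ge2$, that $\theta_K(m)$ holds, that $m$ divides $t$, and that every prime $p<t$ dividing $t$ divides $m$. Here ``$p$ divides $t$'' is expressed as ``$t-1$ leaves remainder $p-1$''. As $2\le m<t$ and $m$ divides $t$, the number $t$ is not itself prime. Both properties follow.
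\end{proof}

\subsection{Proof of Theorem~\ref{thm:transparent}(2)}\label{app:transparent}

Let $A$ be a set of source nodes and $y$ an element of an output. The \emph{trace} of $y$ on $A$ records, for each element $x$ in the block of $A$ and each binary symbol $R$, whether $R(x,y)$ and $R(y,x)$ hold.

Let $N(\rho)$ be the set of numbers $n\ge2$ with the following property. For some instruction $(\ty,\ins)$ and sets $A,B$ with $A\cup B=\dom(\ty)$ and $B\not\subseteq A$, the elements of the block of $B$ have exactly $n$ different traces on $A$. This set is computable from $\rho$, and its size is bounded on $\R$. We use the following observation.
\begin{itemize}
\item[$(*)$] If, in some output, $B\not\subseteq A$ and the block of $B$ has exactly $n\ge2$ traces on $A$, then $n\in N(\rho)$.
\end{itemize}
Indeed, some tuple joins the two blocks. So $\tp(A\cup B)$ is in the support by (O1), and (O2) applies to $A\cup B$.

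Every instruction is isomorphic, block by block, to an output on its own type. For an interface between $A\ne B$ we may assume $B\not\subseteq A$, by transposing. The number of traces is then at least the rank of the interface. So the sets $N(\rho)$, for $\rho\in\R$, have an infinite union.

\paragraph{Choosing the candidates}
Every infinite family of sets of bounded size has an infinite subfamily whose pairwise intersections all equal one set $Z$; this is the infinite sunflower lemma. Fix such a set $Z$ for the family of the sets $N(\rho)$. By searching through $\R$, compute $\rho_1,\rho_2,\dots$ such that $N(\rho_k)\supsetneq Z$ and the sets $N(\rho_k)\setminus Z$ are pairwise disjoint. Each search succeeds, because the earlier sets meet only finitely many petals of the sunflower. Put $n_k=\min(N(\rho_k)\setminus Z)$ and $K=\{n_k\mid k\in\Halt\}$. Then $K$ is r.e., and $N(\rho_k)$ meets $K$ if and only if $k\in\Halt$.

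\paragraph{The target problem}
Let $P^\star$ say that there are sets $A,X,D_1,D_2,D_3$ of source nodes and a set $Y$ of elements such that:
\begin{enumerate}
\item the relations ``having the same source neighbors in $D_i$'', for $i=1,2,3$, make $X$ a box that satisfies $\beta_K$;
\item the origins of the elements of $Y$ are pairwise different, and they are exactly the neighborhoods in $D_3$ of the nodes of $X$;
\item for some $y_0\in Y$ whose origin is not contained in $A$, the traces on $A$ of the elements of $Y$ are pairwise different and are exactly those that occur in the block of $y_0$.
\end{enumerate}
By transparency this is expressible in \MSO. If $\rho(G)\in P^\star$, then $|Y|$ is the third dimension of the box. So $|Y|\in K$ by Lemma~\ref{lem:box}, and $|Y|\in N(\rho)$ by $(*)$.

Conversely, let $n\in N(\rho)\cap K$ be witnessed by $\ty,A,B$, and let $s$ be the size of $\ty$. Put $L=ns^s$. Let $D_3$ be the graph obtained from $\ty$ by replacing each node by $L$ independent copies and each edge by a complete bipartite graph. Add sets $D_1,D_2$ of $n^e$ new nodes each, with $e$ large. For all $d_1\in D_1$, $d_2\in D_2$ and $S\subseteq D_3$, add a node adjacent to exactly $S\cup\{d_1,d_2\}$. Call the result $G$, and fix an admissible frame $\pi$ on it.

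Choosing one copy of each node of $\ty$ gives $L^s$ sets $T\subseteq D_3$ of type $\ty$. Since $|A|<s$, there are at most $(sL)^{s-1}$ possibilities for $\pi_T(A)$. So there are $n$ distinct sets $T_1,\dots,T_n$ with the same image $A_0=\pi_{T_i}(A)$. The sets $B_i=\pi_{T_i}(B)$ are distinct, because $T_i=A_0\cup B_i$.

Let $j_1,\dots,j_n$ be indices in the block of $B$ that have different traces on $A$. By (O2), the trace of $(B_i,j)$ on $A_0$ does not depend on $i$. Take the set $A_0$, the set $Y=\{(B_i,j_i)\mid i\in[n]\}$, and the set $X$ of nodes added for the triples $(d_1,d_2,B_i)$. They satisfy conditions 1--3.

Thus $\rho_k$ is a reduction from $\emptyset$ to $P^\star$ if and only if $k\notin\Halt$.\qed

\subsection{Proof of Theorem~\ref{thm:node}(2)}\label{app:node}

The \emph{row} of an index $i$ is $C(i)=\{j\mid(i,j)\in C\}$. We call $i$ \emph{active} if its row is nonempty. The node $(v,i)$ of $\rho_\g(G)$ has degree $|F(i)|+\deg_G(v)\,|C(i)|$. We refer to $\{v\}\times I$ as the block of $v$.

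\begin{definition}
A \emph{counting family} in $\R$ is an r.e.\ set of pairs $(\g,J)$, where $\g=(I,F,C)\in\R$ is connected, $C\neq\emptyset$ and $J\subseteq I$. We require constants $q\ge4$, $c$, $\gamma$ and \MSO{} formulas $\xi(X)$, $\eta(x,y)$, common to all pairs, such that:
\begin{enumerate}[label=(F\arabic*)]
\item for every graph $G$ and set $X$, if $\rho_\g(G)\models\xi(X)$, then $|J|$ divides $|X|$;
\item if $G=(V,E)$ has minimum degree at least $q-1$, then $\rho_\g(G)\models\xi(V\times J)$;
\item with suitable set parameters, $\eta$ defines in $\g$ a map $h\colon J\to I$ such that $j\mapsto C(h(j))$ is at most $c$-to-one;
\item for every $x\ge0$, some pair in the family has $x<|J|\le x+\gamma$.
\end{enumerate}
\end{definition}

Theorem~\ref{thm:node}(2) follows from the next two lemmas.

\begin{lemma}\label{lem:count}
If $\R$ contains a counting family, then $\Red(\emptyset,P^\star,\R)$ is undecidable for some \MSO-definable $P^\star$.
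\end{lemma}

\begin{proof}
\emph{Choosing the gadgets.} We may assume $\gamma\ge q$. Compute pairs $(\g_k,J_k)$ one after the other such that $n_k=|J_k|$ satisfies
\[n_k=x_k+d_k,\qquad x_k=(\gamma!)^2\,n_1\cdots n_{k-1},\qquad 1\le d_k\le\gamma .\]
Let $p_k$ be a prime divisor of $n_k/d_k=1+x_k/d_k$. Since $x_k/d_k$ is a multiple of $\gamma!\,n_1\cdots n_{k-1}$, we have $p_k>\gamma$, and $p_k$ divides no $n_l$ with $l<k$. For $l>k$ we have $n_l\equiv d_l\not\equiv0\pmod{p_k}$. Therefore
\begin{equation}\label{eq:primes}
p_k\text{ divides }qn_l\iff k=l.
\end{equation}
Let $K=\{qn_k\mid k\in\Halt\}$.

\emph{Defining a box.} Let $G_t$ have the node set $V=[t]\times[t]\times[q]$. Two distinct nodes $(x,y,z)$ and $(x',y',z')$ are adjacent if $|x-x'|+|y-y'|\le1$. The minimum degree is at least $q-1$. Let $(\g,J)$ be in the family. We define three equivalence relations on $V\times J$ in $\rho_\g(G_t)$: equal $x$, equal $y$, and equal $(z,j)$. The formulas use set parameters, but do not depend on $t$ or $(\g,J)$. The first parameters mark the values of $x\bmod 2$, $y\bmod 2$ and $z$.

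A \emph{cell} is the set of all nodes with given $(x,y)$. It induces the graph $\rho_\g(K_q)$, which is connected. To see this, take $(a,b)\in C$. As $q\ge3$, the nodes with index $a$ or $b$ induce a connected graph, and every other node reaches one of them by lifting a path of $\g$. Neighboring cells are joined by an edge. Hence two nodes have equal $x$ exactly if they are joined by a path on which $x\bmod2$ is constant. The same holds for $y$. Together with $z$, this defines the blocks. Two distinct blocks are joined by an edge exactly if their source nodes are adjacent.

Call $(u,i)$ and $(v,i')$ \emph{close} if they have the same neighbors in some block $w\notin\{u,v\}$ that is joined by edges to the blocks of both $u$ and $v$. This implies $C(i)=C(i')$. Conversely, nodes with equal rows in the same cell or in neighboring cells are close, since $q\ge 3$. So ``having equal rows'' is the transitive closure of closeness, and it is definable.

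We can now interpret $\g$ in each block. The relation $F$ is adjacency. Moreover, $(i,i')\in C$ holds if and only if $(v,i')$ has a neighbor outside its block with the same row as $(v,i)$. So $h$ is definable inside each block, using the same parameters of $\eta$ in all blocks. Color $J$ with $c$ colors such that distinct indices $j$ with the same row $C(h(j))$ get different colors, and use these colors as further parameters. Two nodes of $V\times J$ have the same index if and only if they have the same color and their images under $h$ have equal rows. This defines the third relation. The resulting box has dimensions $(t,t,q|J|)$.

\emph{The target problem.} Let $P^\star$ say that there are a set $X$ with $\xi(X)$ and values of the parameters for which the three formulas make $X$ a box satisfying $\beta_K$.

If $k\in\Halt$, then $\rho_{\g_k}(G_t)\in P^\star$ for $t=(qn_k)^e$ and large $e$, by (F2) and Lemma~\ref{lem:box}(b). Conversely, suppose that $\rho_{\g_k}(G)\in P^\star$ for any graph $G$ and any values of the parameters. By (F1), $p_k$ divides $|X|$. By Lemma~\ref{lem:box}(a), $p_k$ divides $qn_l$ for some $l\in\Halt$. By \eqref{eq:primes}, $k=l$. So $\g_k$ is a reduction from $\emptyset$ to $P^\star$ if and only if $k\notin\Halt$.
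\end{proof}

\begin{lemma}\label{lem:family}
If $\R$ is decidable and hereditary, and its connected members have unbounded rank, then $\R$ contains a counting family.
\end{lemma}

\begin{proof}
We distinguish three cases. In each, membership in the family is clearly decidable.

\medskip\noindent
\emph{Case 1: For some $D$, the connected members of maximum degree less than $D$ have unboundedly many active indices.}

Take all these members with $C\ne\emptyset$, and let $J$ be the set of active indices. We have $|F(i)|,|C(i)|\le D$. Let $\xi(X)$ say that all nodes in $X$ have degree greater than $D^2+D$, and all other nodes have degree at most $D$.

Suppose that $\xi(X)$ holds and $(v,i)\in X$. Then $i$ is active and $\deg_G(v)>D$. So each $(v,j)$ with $j\in J$ has degree greater than $D$ and lies in $X$. Hence $X=V'\times J$ for some $V'$, which gives (F1). Condition (F2) holds with $q=D^2+D+2$. For (F3), let $h$ be the identity. Indices with the same nonempty row all belong to one row, so there are at most $D$ of them.

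For (F4), start from a member with many active indices. Repeatedly delete an index that is not a cut vertex, until one index is left. Each deletion lowers the number of active indices by at most $D$.

\medskip\noindent
\emph{Case 2: The connected members of radius at most $5$ have unbounded rank.}

Given a root $z$, the \emph{level} of an index is its distance from $z$. A \emph{private child} of $i$ is a neighbor on the next level that has no other neighbor on the level of $i$. Call a gadget \emph{trimmed} if it has a root $z$ and a set $T$ of \emph{terminals} such that:
\begin{itemize}
\item all levels are at most $5$;
\item no three terminals have the same row;
\item every index outside $T\cup\{z\}$ has a private child.
\end{itemize}
Take all trimmed members with $C\ne\emptyset$. Let $J=I$, and let $\xi(X)$ say that $X$ contains every node. Then (F1) and (F2) are immediate.

Choose one private child for each index outside $T\cup\{z\}$. This map is injective and increases the level. For $j\ne z$, let $h(j)$ be the terminal reached by iterating it, and let $h(z)=z$. The map $h$ is definable from the levels, $T$, and the set of chosen children. Each terminal has at most five preimages other than $z$. So (F3) holds with $c=11$.

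For (F4), take a member of rank $n$ and radius at most $5$, with a center $z$. Choose a nonsingular submatrix of $C$ with rows $a_1,\dots,a_n$ and columns $b_1,\dots,b_n$. By Laplace expansion, we can order these so that all leading principal minors are nonzero. Put $T_k=\{a_1,b_1,\dots,a_k,b_k\}$. In every subgadget containing $T_k$, the indices $a_1,\dots,a_k$ have distinct nonempty rows. By symmetry of $C$, so do $b_1,\dots,b_k$.

For $k=n,n-1,\dots,1$ in turn, delete indices outside $T_k\cup\{z\}$ that have no private child, one at a time, for as long as possible. Such deletions do not change the levels of the remaining indices. So stage $k$ ends with a trimmed gadget with terminals $T_k$. During stage $k-1$, an index whose chain of chosen children ends in $T_{k-1}$ is never deleted, by induction from the end of the chain. So this stage removes at most $10$ indices. The first trimmed gadget has at least $n$ indices, and the last has at most $11$. As $n$ is arbitrary, (F4) holds with $\gamma=11$.

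\medskip\noindent
\emph{Case 3: Neither of the above holds.}

Let $M$ bound the rank of the connected members of radius at most $5$. In a connected member, take a maximal set $S$ of active indices at pairwise distance at least $5$. Each active index is within distance $4$ of some element of $S$, and its row lies within distance $5$ of that element. So the rank is at most $M|S|$. Hence $S$ can be made arbitrarily large.

For each $a\in S$ choose a pair $\{a,a'\}$ with $a'\in C(a)$. Let $T$ be the union of these pairs. Pass to a minimal connected induced subgadget that contains $T$. It has at least $|S|$ active indices. Since Case 1 fails, we can make it have an index $z$ of arbitrarily large degree.

Different pairs are at distance at least $3$, so at most two neighbors of $z$ lie in $T$. By minimality, every other neighbor $x$ of $z$ is a cut vertex. Let $Q_x$ be a component of the underlying graph without $x$ that does not contain $z$. By minimality again, $Q_x$ meets $T$, and hence contains a whole pair. It contains no neighbor of $z$, and $x$ is its only outside neighbor. For $x'\ne x$, the set $Q_x\cup\{x\}$ lies in the component of $z$ once $x'$ is removed. So the sets $Q_x\cup\{x\}$ are pairwise disjoint.

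Call $a\in Q_x\cup\{x\}$ a \emph{tip} if $C(a)$ meets $Q_x$. Take a shortest path $x=y_0,\dots,y_\lambda$ in $Q_x\cup\{x\}$ from $x$ to a tip, and choose $b\in C(y_\lambda)\cap Q_x$; possibly $b=y_\lambda$. Call $\{y_0,\dots,y_\lambda,b\}$ a \emph{leg}. The legs with $\lambda\le2$ form, together with $z$, a gadget of radius at most $4$. In this gadget the rows of the indices $b$ are nonempty and pairwise disjoint. So there are at most $M$ such legs, and we discard them.

In each remaining leg, $b$ is itself a tip. Since the path is shortest, the indices $y_1,\dots,y_{\lambda-1}$ are inactive, the path is induced, and $b$ is adjacent to none of $y_0,\dots,y_{\lambda-2}$. By Ramsey's theorem, we can keep arbitrarily many legs such that:
\begin{itemize}
\item all legs induce the same relations $F,C$ and the same equalities on $(z,y_0,y_{\lambda-1},y_\lambda,b)$;
\item all pairs of distinct indices $y_0$ are related by $F$ and $C$ in the same way.
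\end{itemize}
Call a gadget of this shape, consisting of $z$ and $n\ge4$ legs, a \emph{spider}. Only the lengths of its legs may differ. By heredity, $\R$ contains spiders with $n$ legs for all $n\ge4$.

Take all spiders in $\R$, and let $J$ consist of the indices $y_1$ of the legs. Then (F4) holds. For (F3), let $h$ map $y_1$ to the index $y_\lambda$ of the same leg. These indices have distinct rows. The map is definable from the set of the $y_\lambda$ and the set consisting of $z$ and the $y_0$.

Let $W$ be the subgraph of $\rho_\g(G)$ induced by the nodes of degree exactly $2$. Let $\xi(X)$ say that $X$ consists of exactly one node from each component of $W$.

We check (F1) for arbitrary $G$. A node $(v,z)$ has either no neighbors or at least $n$, so it is not in $W$. A node $(v,y_0)$ with a neighbor in another leg has at least $n-1\ge3$ neighbors, so it is not in $W$ either. Thus each component of $W$ lies in $V\times L$ for a single leg $L$. For each $v$, the nodes $(v,y_1),\dots,(v,y_{\lambda-2})$ form a nonempty path in $W$. The length of this path does not affect the number of components, and apart from these lengths all legs are alike. So every leg contributes the same number of components, and $n$ divides $|X|$.

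Finally, let $G$ have minimum degree at least $3$. Then $W$ contains no node with an active index, so all its edges lie inside blocks. There is exactly one component for each $v$ and each leg, and it contains $(v,y_1)$. This is (F2) with $q=4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:arity}}\label{app:arity}

For parts (1) and (2) we compute, from two candidates $\rho,\rho'$, a bound with the following property: if $\rho^{-1}(P^\star)\ne\rho'^{-1}(P^\star)$, then these sets differ on an instance whose size is within the bound. This suffices. If no candidate is correct, the algorithm always rejects. Otherwise it stores one correct candidate and compares the input with it.

\begin{proof}[Proof of part (1)]
The output $\rho(\St)$ is obtained by gluing, along the block of $\emptyset$, one copy of a fixed structure for each element of $\St$. This structure depends only on the type of the element. Name the elements of the block of $\emptyset$ by constants, and choose $q$ such that $P^\star$ is a union of $\equiv_q$-classes. By playing games in parallel, we see that the $\equiv_q$-classes of structures extending this block form a commutative monoid under gluing.

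Compute a number $N$ that bounds the size of this monoid for both $\rho$ and $\rho'$. Then $x^{N+N!}=x^N$ in both monoids. So whenever $\St$ has at least $N+N!$ elements of one type, we can delete $N!$ of them without changing the answer for $\rho$ or $\rho'$. This gives the bound.
\end{proof}

\begin{proof}[Proof of part (2)]
At arity two, every frame on a graph is admissible, because all frames on a given type of size at most two are isomorphic. Fix a proper 3-coloring $\kappa$ of the block of $\emptyset$. A \emph{state} is a 3-coloring of the block of a single node that, together with $\kappa$, is proper. For states $s,s'$, let $\mathrm{Al}_\kappa(s,s')\subseteq\{\text{edge},\text{non-edge}\}$ be the set of types of pairs for which, under at least one of the two frames, $\kappa,s,s'$ extend to a proper coloring of the output on the pair.

All frames give isomorphic outputs, and blocks of different pairs are not adjacent. So $\rho(G)$ is 3-colorable if and only if there are $\kappa$ and an assignment $s$ of states to the nodes such that
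\begin{equation}\label{eq:allowed}
\tp(\{u,v\})\in\mathrm{Al}_\kappa(s(u),s(v))\quad\text{for all }u\ne v.
\end{equation}

Let $k$ bound the number of states of $\rho$ and of $\rho'$. Suppose that $\rho(G)$ is 3-colorable, as witnessed by $\kappa$ and $s$, and that $\rho'(G)$ is not. Call $v$ \emph{rare} if $\mathrm{Al}_\kappa(s(v),s(v))=\emptyset$. There are at most $k$ rare nodes. Divide the other nodes into at most $k2^k$ nonempty classes, according to their state and their neighbors among the rare nodes.

Build $G'$ by keeping the rare nodes and replacing each class by $N$ new nodes with the same state and the same rare neighbors. Every pair of new nodes has at least one allowed type. Give it an allowed type, independently and uniformly at random. Compute $N$ such that
\[2\cdot4^{k2^kN}\cdot2^{-\lfloor N/2k\rfloor^2}<1 .\]
By the union bound, some outcome has the following property. Between any two disjoint sets of $\lfloor N/2k\rfloor$ nodes, each contained in a class, every allowed type occurs. Fix this outcome. By~\eqref{eq:allowed}, $\rho(G')$ is 3-colorable.

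Suppose that $\rho'(G')$ were 3-colorable, with a state assignment $s'$. In each class of $G'$, choose at least $N/k$ nodes on which $s'$ is constant. Give this state to all nodes of the corresponding class of $G$, and keep $s'$ on the rare nodes. Each pair of non-rare nodes of $G$ has an allowed type. So it has a counterpart of the same type among the chosen nodes of the same classes. Pairs involving a rare node have counterparts by construction. Thus \eqref{eq:allowed} holds for $\rho'$ and $G$, a contradiction. Hence the candidates disagree on $G'$, which has at most $k+k2^kN$ nodes.
\end{proof}

\begin{proof}[Proof of part (3)]
A tiling system consists of a finite nonempty set of tiles, a horizontal and a vertical compatibility relation, and four sets of tiles that are permitted on the left, right, bottom and top border. It is undecidable whether some nonempty rectangle can be tiled (the emptiness problem for tiling systems, see~\cite{GR}). Fix a tiling system.

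A \emph{labeling} of a graph declares each node to be a \emph{hub} or a \emph{rim node}. It gives each rim node a \emph{phase} in $\mathbb Z_3$ and a \emph{counter} in $\mathbb Z_4$, and it gives each unordered pair $\{x,y\}$ a tile $\tau\{x,y\}$. For adjacent rim nodes, write $x\to y$ if the phase of $y$ is that of $x$ plus one, or if the phases agree and the counter of $y$ is that of $x$ plus one. A labeling is a \emph{certificate} if the following conditions hold.
\begin{enumerate}[label=(C\arabic*)]
\item No two hubs are adjacent. Adjacent rim nodes $x,y$ satisfy $x\to y$ or $y\to x$.
\item Each rim node has at most one successor and at most one predecessor under $\to$.
\item Let $x$ have phase $1$ and $y$ phase $2$. If $x\to x'$ with $x'$ in phase $1$, then $\tau\{x,y\},\tau\{x',y\}$ are horizontally compatible. If $y\to y'$ with $y'$ in phase $2$, then $\tau\{x,y\},\tau\{x,y'\}$ are vertically compatible.
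\item Let $x$ have phase $1$ and $y$ phase $2$. If $x$ has a predecessor (successor) in another phase, then $\tau\{x,y\}$ is permitted on the left (right) border. The same holds for $y$ and the bottom (top) border.
\end{enumerate}
Every violation of these conditions involves at most three nodes.

We claim that some non-3-colorable graph has a certificate if and only if some rectangle can be tiled. Take such a graph. Its hubs are independent, so its rim contains an odd cycle. By (C1) and (C2), this cycle is directed. It cannot stay in one phase, since its length would then be divisible by $4$. So it passes through all three phases. A maximal run in phase $1$ and a maximal run in phase $2$ index the columns and rows of a tiled rectangle.

Conversely, let an $m\times n$ rectangle be tiled. Take a wheel whose rim consists of $m$ nodes in phase $1$, then $n$ nodes in phase $2$, then one or two nodes in phase $0$, so that its length is odd. With consecutive counters and the given tiles, this is a certificate for a non-3-colorable graph.

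It remains to compute $\rho\in\R_3$ such that $\rho(G)$ is 3-colorable if and only if $G$ is 3-colorable or has a certificate. We use one global Boolean variable as a switch. Variables for each node encode its label and one of three colors, and variables for each unordered pair encode a tile. Every bit string encodes some value. For each set of three nodes we impose one constraint: if the switch is off, the colors are proper on this set; if it is on, (C1)--(C4) are not violated within this set. These constraints are satisfiable exactly for the required graphs. This includes graphs with fewer than three nodes, which are all 3-colorable.

The block of $\emptyset$ contains the switch and a triangle with nodes \emph{true}, \emph{false} and \emph{base}. The blocks of nodes and pairs contain their variables. All variables are adjacent to \emph{base}. The standard reduction from satisfiability to 3-colorability~\cite{GJS} turns each Boolean constraint into a gadget. This gadget has new nodes, and each of its edges is incident with a new node. A proper coloring of the triangle and the variables extends to the gadget exactly if the constraint holds.

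The block of a three-element set contains six such gadgets, one for each enumeration of the set. The gadget for an enumeration depends only on the ordered graph it induces. Hence every frame is admissible, and changing the frame only permutes these six gadgets. So $\rho$ is a cookbook reduction of arity three. It reduces \Col{} to itself if and only if no rectangle can be tiled.
\end{proof}

\begin{proof}[Proof of part (4)]
Let $\sigma$ consist of $<$ and ternary symbols for $+$ and $\times$. Let $\sigma^\star$ contain in addition a unary symbol and a binary symbol $M$. For $n\ge3$, the reduction $\rho_n$ copies the source and marks the copy by the unary symbol. For each $n$-element set, it adds one element that is $M$-related to the copies of the members of the set. Its support consists of all types of size at most $n$. Every block has at most one element, so the width is one.

Let $P^\star$ say that the marked part is an initial segment of arithmetic, that it contains a number $x$ with $\theta_{\Halt}(x)$, and that some element is $M$-related to exactly $0,\dots,x-1$. On finite structures this is first-order. For $n\ge 3$, some output of $\rho_n$ lies in $P^\star$ if and only if $n\in\Halt$.
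\end{proof}

\end{document}
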